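\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{statement}{Statement}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\res}{\mathop{\rm res}\nolimits}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Bal}{\mathcal B}

\title{Set partitions and the KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
We show that the densities and all flows of the KP hierarchy, written in the
form of conservation laws, are statistics of explicitly described set
partitions. For the equations on the logarithm of the tau-function we find the
sign of every coefficient, and we extend this sign rule to the primary flows of
all Gelfand--Dickey hierarchies.
\end{abstract}

\section{Introduction}

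The equations of an integrable hierarchy are differential polynomials produced
by a recursion, and the recursion usually involves subtraction. Two questions
about the outcome arise:

--- whether the coefficients count something, so that each polynomial is a sum
over combinatorial objects without cancellations;

--- whether the signs of the coefficients can be predicted when the
coefficients are not integers.

The model answer to the first question is the potential Burgers hierarchy,
whose flows are the Bell polynomials \cite{LLSW}. Adler \cite{Adler1,Adler2}
found answers of this kind for other linearizable hierarchies. He also showed
that the conserved densities of the KdV and Kaup--Broer hierarchies count
non-overlapping and atomic partitions. These two results rest on a spectral
problem of second order, and they do not cover the flows. Our aim is to pass to
the KP hierarchy, of which both are reductions, and to treat its flows as well
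as its densities.

The explicit descriptions of the KP flows known to us use determinants
\cite{FMP}, recursions with subtraction \cite{DN,Natanzon} or signed sums
\cite{BM}. The counting formula of Natanzon and Zabrodin \cite{NZ,APSZ} applies
to certain operators of higher order in the time derivatives, rather than to
the flows. In the dispersionless limit the flows are given by the Grunsky
coefficients, for which Schur found a formula with positive terms \cite{Schur}.
Zhou \cite{Zhou} suggested looking for its dispersive analogue.

In section \ref{s:screened} we introduce screened partitions, which describe the
KP densities. The polynomials attached in \cite{Adler2} to generic,
non-overlapping and atomic partitions are three specializations of this
statistic. Section \ref{s:ballot} contains the main result, Statement
\ref{st:main}: every KP flow is the derivative of a sum over labelled set
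partitions with a ballot condition. This gives a dispersive analogue of Schur's
formula.

Section \ref{s:normal} deals with the second question. For the second
derivatives of $\log\tau$, expressed in normal coordinates, we determine which
coefficients vanish and the signs of all the others (Statement \ref{st:signs}).
We then prove that the sign rule survives the reduction to the Gelfand--Dickey
hierarchy of any order $N$ for the flows $t_1,\dots,t_{N-1}$, and is reversed
for $t_{N+1}$ and $t_{N+2}$ (Statement \ref{st:GD}). The higher Gelfand--Dickey
flows remain open.

Each section begins with generating operations, continues with the polynomials
which they produce, and ends with a hierarchy. We write $D=\partial_x$ and
$f^{(m)}=D^m(f)$, so that subscripts distinguish different functions. An
inequality $P\ge Q$ between polynomials, series or differential operators means
that all numerical coefficients of $P-Q$ are nonnegative.

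\section{Screened partitions}\label{s:screened}

\subsection{Generating operations}

The blocks of a partition of $[n]=\{1,\dots,n\}$ are ordered by their minimal
elements. The words ``first'' and ``earlier'' refer to this order.

\begin{definition}
Let the elements of a partition of $[n]$ be coloured black and white, so that
the minimal element of each block is black. The {\em core} of a block is the
interval of integers from its least to its greatest black element. The coloured
partition is {\em screened} if the core of each block contains no elements of
earlier blocks. It is {\em connected} if, in addition, the core of the first
block is $[n]$.
\end{definition}

If each block has one black element, there is no restriction on the partition.
If all elements are black, we obtain the noncrossing partitions
\cite{Kreweras}. We use three operations, each of which appends elements on the
right:

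$d_i$ appends a white element to the $i$-th block;

$P_\sigma$ appends a shifted copy of a connected partition $\sigma$, as a group
of new blocks;

$K$ appends a black element to the first block.

\noindent
By a {\em string} we mean a sequence, possibly empty, of operations $d_i$ and
$P_\sigma$.

\begin{statement}\label{st:gen1}
Strings applied to $\varnothing$ generate exactly the screened partitions.
Sequences of $s$ strings, each followed by $K$, applied to a black singleton
generate exactly the connected partitions with $s+1$ black elements in the
first block. In both cases each partition is obtained once.
\end{statement}
\begin{proof}
Let $I$ be the core of a block $\beta$ in a screened partition. Any other block
which meets $I$ is later than $\beta$, so it begins in $I$. Its core lies in
$I$, since otherwise this core would contain the element $\max I\in\beta$. Hence
any two cores are nested or disjoint, and the restriction of the partition to
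a core is connected.

All elements outside the maximal cores are white. Reading the partition from
left to right, we represent each maximal core by an operation $P_\sigma$ and
each remaining element by an operation $d_i$. For a connected partition we do
the same with the maximal cores of the blocks other than the first. The
remaining elements are now either white or black elements of the first block,
and the latter, except for $1$, are represented by $K$.

Conversely, the operations preserve the screening condition. Indeed, the only
existing core which they can change is that of the first block, and this block
has no earlier ones. The intervals appended by the operations $P_\sigma$ are the
maximal cores used above, so the sequence of operations is unique.
\end{proof}

\subsection{Statistics}

Assign the variable $u^{(m)}_s$ to a block with $s+1$ black and $m$ white
elements, and let $p(\pi)$ be the product of these variables over the blocks of
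$\pi$. Denote by $y_n$ and $r_n$ the sums of $p(\pi)$ over the screened and the
connected partitions of $[n]$, respectively. For instance,
\begin{gather*}
 r_1=u_0,\qquad r_2=u_1,\qquad r_3=u_2+u_1'+u_0u_1,\\
 r_4=u_3+2u_2'+u_1''+2u_0u_2+2u_0u_1'+u_0'u_1+u_1^2+u_0^2u_1.
\end{gather*}

\begin{statement}\label{st:r}
The series $r=\sum_{n\ge1}r_nz^{1-n}$ satisfies the equations
\begin{equation}\label{r}
 r=\sum_{s\ge0}(z-D-r)^{-s}(u_s),\qquad
 \sum_{n\ge0}y_nz^{-n-1}=(z-D-r)^{-1}(1),
\end{equation}
where the inverse operator is expanded in powers of $z^{-1}$. The first
equation determines $r$ uniquely.
\end{statement}
\begin{proof}
Give each appended element the factor $z^{-1}$. By the Leibniz rule, the sum of
all operations $d_i$ acts on monomials as $z^{-1}D$. The sum of all $P_\sigma$
acts as multiplication by $z^{-1}r$. The sum of all strings is therefore
$z(z-D-r)^{-1}$, and Statement \ref{st:gen1} gives the second equation.

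For the first equation, fix $s$ and assign $u_s$ to the initial singleton. Then
$K$ contributes only the factor $z^{-1}$, so each string followed by $K$
contributes $(z-D-r)^{-1}$. Uniqueness holds because the coefficient of
$z^{1-n}$ on the right involves only the $r_k$ with $k<n$.
\end{proof}

\subsection{Densities of the KP hierarchy}

Consider the pseudodifferential operator
\[
 L=D-\sum_{s\ge0}(-D)^{-s}u_s=D-u_0+D^{-1}u_1-D^{-2}u_2+\cdots.
\]
For $u_0=0$ this is the general Lax operator of the KP hierarchy
$\partial_jL=[(L^j)_+,L]$, where $\partial_j=\partial/\partial t_j$ and $t_1=x$,
see \cite{Dickey}. The wave function
$\psi=(1+O(z^{-1}))\exp\sum t_jz^j$ satisfies
\[
 L\psi=z\psi,\qquad \partial_j\psi=(L^j)_+\psi,
\]
and the coefficients of
\[
 h(z)=D(\psi)/\psi=z+\sum_l h_lz^{-l}
\]
are conserved densities. For $u_0\ne0$ we have the Lax operator of the modified
KP hierarchy. The series $h$ is again defined by $L\psi=z\psi$, and it acquires
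the term $h_0=u_0$.

\begin{statement}\label{st:dens}
The densities are $h_l=(-1)^lr_{l+1}$.
\end{statement}
\begin{proof}
Conjugation by $\psi$ takes $D$ to $D+h$, so the spectral problem reads
$z=h-\sum_s(-D-h)^{-s}(u_s)$. After the replacement of $z$ by $-z$, this becomes
the first equation (\ref{r}) for the series $h(-z)+z$.
\end{proof}

\begin{remark}
If only $u_0$ is nonzero, then $y_n=(D+u_0)^n(1)$ is the Bell polynomial. If
only $u_0=v$ and $u_1=u$ are nonzero, then $\tilde r=r-v$ satisfies
\[
 D(\tilde r)+\tilde r^2+v\tilde r+u=z\tilde r.
\]
This is the Riccati equation obtained in \cite{Adler2} for atomic partitions.
At $v=0$ it is, for $f=\tilde r-z/2$, the equation obtained there for
non-overlapping partitions. Thus the KdV density $f_n$ of \cite{Adler2} is the
sum over the connected partitions of $[n+2]$ with two black elements in each
block. Here the monomial is read directly from the blocks, while for a
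non-overlapping partition it has to be computed from the generating sequence.
\end{remark}

\section{Ballot partitions}\label{s:ballot}

\subsection{Generating operations}

A {\em labelled partition} of $[j]$ is a set partition in which some singletons
may be declared {\em blank}, and every other block $\beta$ carries an integer
label $s(\beta)\ge1$. Its {\em level} at $t\in[j]$ is
\[
 \ell(t)=\sum_{\min\beta\le t}s(\beta)-|\{\text{blank elements in }[t]\}|,
\]
where the sum runs over labelled blocks. The {\em tail} of a labelled block is
the maximal run of consecutive blank elements which immediately follows its
minimal element. For the first labelled block, we also include in the tail all
blank elements which precede its minimal element.

\begin{definition}
A labelled partition with at least one labelled block is a {\em ballot
partition} if:

1) the tail of each labelled block $\beta$ has fewer than $s(\beta)$ elements;

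2) $\ell(t)\ge1$ for all $t$, starting from the least non-blank element.

\noindent
The set of ballot partitions of $[j]$ with $\ell(j)=l$ is denoted $\Bal_{j,l}$,
where $j,l\ge1$.
\end{definition}

The set $\Bal_{j,l}$ contains exactly $j$ partitions with one non-blank element.
This element may stand anywhere, and its label is $j+l-1$. We call these
partitions {\em seeds}. For $1\le k<j$ and $1\le m<l$, define the operations
\[
 d_{i,k}:\Bal_{j-k,\,l+k-1}\to\Bal_{j,l},\qquad
 M_{k,m}:\Bal_{j-k,\,l-m}\to\Bal_{j,l}.
\]
The operation $d_{i,k}$ appends an element to the $i$-th labelled block, and
$M_{k,m}$ appends a singleton with the label $k+m-1$. In both cases the new
element is followed by $k-1$ blank elements.

Neither operation changes the old tails or levels. Under $d_{i,k}$ no new tail
appears, and the level goes down to $l\ge1$. Under $M_{k,m}$ the new tail has
$k-1<k+m-1$ elements, and all new levels are at least $l$. So the results are
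indeed ballot partitions.

\begin{statement}\label{st:gen2}
Every ballot partition other than a seed is obtained by exactly one operation
$d_{i,k}$ or $M_{k,m}$ from exactly one ballot partition.
\end{statement}
\begin{proof}
Let $\pi\in\Bal_{j,l}$, and write its greatest non-blank element as $t=j-k+1$.
The restriction $\rho$ of $\pi$ to $[j-k]$ has a labelled block, because $\pi$
is not a seed. Its tails and levels are the same as in $\pi$, so $\rho$ is a
ballot partition.

If $t$ is not a singleton, then $\pi=d_{i,k}\rho$, where $i$ is the number of
its block. If $t$ is a singleton with the label $s$, then condition 1) gives
$m=s-k+1\ge1$. Condition 2) at $j-k$ gives $l-m\ge1$, and $\pi=M_{k,m}\rho$. In
both cases all the data are determined by $\pi$.
\end{proof}

\subsection{Statistics}

From now on $u_0=0$, and we regard the coefficients of
$h=z+\sum_{l\ge1}h_lz^{-l}$ as independent functions. This is possible because
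the change of variables in Statement \ref{st:dens} is triangular. For a labelled
partition, put
\begin{equation}\label{b}
 p(\pi)=\prod_{\beta\ \text{labelled}}h_{s(\beta)}^{(|\beta|-1)},\qquad
 b_{j,l}=\sum_{\pi\in\Bal_{j,l}}p(\pi).
\end{equation}
The sum of $p(\pi)z^{-\ell(j)}$ over {\em all} labelled partitions of $[j]$ is
the Bell polynomial $(D+h)^j(1)$, with the blank singletons coming from the term
$z$ of $h$. Hence $b_{j,l}$ is a part of the coefficient of $z^{-l}$ in this
polynomial.

\begin{statement}\label{st:b}
The polynomials $b_{j,l}$ are determined by the recurrence relation
\begin{equation}\label{brec}
 b_{j,l}=jh_{j+l-1}+\sum_{k=1}^{j-1}D(b_{j-k,\,l+k-1})
  +\sum_{k=1}^{j-1}\sum_{m=1}^{l-1}h_{k+m-1}b_{j-k,\,l-m}.
\end{equation}
\end{statement}
\begin{proof}
The seeds give the first term. The other two come from Statement \ref{st:gen2}
and the identities $\sum_ip(d_{i,k}\rho)=D(p(\rho))$ and
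$p(M_{k,m}\rho)=h_{k+m-1}p(\rho)$. The first subscript decreases on the right,
so the solution is unique.
\end{proof}

The first polynomials are listed in table \ref{t:b}. Let us show labels by
subscripts and mark blank elements by $\circ$. The term $3h_1h_2$ of $b_{3,2}$
corresponds to the partitions
\[
 1_\circ|2_2|3_1,\qquad 1_2|2_\circ|3_1,\qquad 1_1|2_2|3_\circ,
\]
and the term $2h_1h_1'$ of $b_{4,1}$ corresponds to $(13)_1|2_1|4_\circ$ and
$1_1|(23)_1|4_\circ$.

\begin{table}[t]
\begin{align*}
 b_{1,l}&=h_l\\
 b_{2,1}&=2h_2+h_1'\\
 b_{2,2}&=2h_3+h_2'+h_1^2\\
 b_{3,1}&=3h_3+3h_2'+h_1''\\
 b_{3,2}&=3h_4+3h_3'+h_2''+3h_1h_2+3h_1h_1'\\
 b_{4,1}&=4h_4+6h_3'+4h_2''+h_1'''+2h_1h_1'\\
 b_{4,2}&=4h_5+6h_4'+4h_3''+h_2'''+4h_1h_3+2h_2^2
          +8h_1h_2'+6h_1'h_2+4h_1h_1''+3(h_1')^2
\end{align*}
\[
\begin{array}{c|llll}
 j\backslash l&1&2&3&4\\ \hline
 1&1&1&1&1\\
 2&3&4&5&6\\
 3&7&13&20&28\\
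 4&17&42&77&123
\end{array}
\]
\caption{Polynomials $b_{j,l}$ and the numbers $|\Bal_{j,l}|$.}\label{t:b}
\end{table}

\subsection{Flows of the KP hierarchy}

The KP hierarchy is equivalent to the conservation laws
$\partial_jh=D(H^j)$, see \cite{FMP}, with the currents
\[
 H^j=\psi^{-1}(L^j)_+\psi=z^j-\psi^{-1}(L^j)_-\psi
    =z^j+\sum_{l\ge1}H^j_lz^{-l}.
\]
Here $j$ in $H^j$ is a superscript, and $H^0=1$, $H^1=h$.

\begin{statement}\label{st:main}
The equality $H^j_l=b_{j,l}$ holds for all $j,l\ge1$. That is, the KP hierarchy
has the form
\begin{equation}\label{KP}
 \frac{\partial h_l}{\partial t_j}
 =D\Biggl(\,\sum_{\pi\in\Bal_{j,l}}\ \prod_{\beta\ \text{\rm labelled}}
   h_{s(\beta)}^{(|\beta|-1)}\Biggr),\qquad j,l\ge1.
\end{equation}
\end{statement}
\begin{proof}
The operators $(L^k)_+$ are monic of order $k$. Hence $D(L^j)_+$ is a left
linear combination of them, and $(D+h)H^j$ is a combination of
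$H^0,\dots,H^{j+1}$ with coefficients independent of $z$. Comparing the
nonnegative powers of $z$, we find
\[
 (D+h)H^j=H^{j+1}+\sum_{m=1}^jh_mH^{j-m}+H^j_1,\qquad j\ge0.
\]
This is the first equation of the central system of \cite{FMP}. Its coefficient
of $z^{-l}$ is
\begin{equation}\label{CS}
 H^{j+1}_l-H^j_{l+1}=h_{j+l}+D(H^j_l)
  +\sum_{m=1}^{l-1}h_mH^j_{l-m}-\sum_{m=1}^{j-1}h_mH^{j-m}_l.
\end{equation}
Replace $(j,l)$ by $(j-k,l+k-1)$ and sum over $k=1,\dots,j$. Since
$H^0_{j+l}=0$, the left hand side telescopes to $H^j_l$. The first two terms on
the right give $jh_{j+l-1}+\sum_{k=1}^{j-1}D(H^{j-k}_{l+k-1})$.

The remaining terms are products $h_sH^{j'}_{l'}$ with $s,j',l'\ge1$ and
$s+j'+l'=j+l-1$. The first sum in (\ref{CS}) supplies once each product with
$j'<j$. The second sum removes once each product with $l'\ge l$, and all such
products have $j'<j$. What is left is one product for each pair
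$(j',l')=(j-k,l-m)$ with $1\le k<j$ and $1\le m<l$, and in this product
$s=k+m-1$. Thus $H^j_l$ satisfies (\ref{brec}).
\end{proof}

It follows that all mixed derivatives $\partial_{j_1}\cdots\partial_{j_n}h_l$
have nonnegative integer coefficients. Also, $-\res L^j=H^j_1$ is the sum over
$\Bal_{j,1}$.

\begin{remark}
If all derivatives are set to zero, then $H^j$ is the $j$-th Faber polynomial
evaluated at $h$, and $H^j_l$ are the Grunsky coefficients. Only partitions into
singletons remain in (\ref{b}), and we recover the positivity established in
\cite{Schur}.

On the other hand, a constraint $H^N=z^N$ eliminates the functions $h_l$,
$l\ge N$, by formulas which contain minus signs. So (\ref{KP}) does not by itself
give a cancellation-free form of a reduced hierarchy in terms of its own fields.
To study the reductions we use other coordinates.
\end{remark}

\section{Normal coordinates}\label{s:normal}

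\subsection{Generating operations}

Let $F=\log\tau$, where $\tau$ is a tau-function of the KP hierarchy. We need two
known facts.

First, the {\em normal coordinates} $w_k=\res L^k=\partial_1\partial_kF$,
$k\ge1$, freely generate the algebra of differential polynomials in the
coefficients of $L$, and
\[
 \partial_j\partial_kF=\Omega_{jk}(w)
\]
for universal differential polynomials $\Omega_{jk}$ with rational coefficients
\cite{DN,Natanzon,Dickey}. The polynomial $\Omega_{jk}$ is homogeneous of weight
$j+k$, where $w^{(m)}_s$ has weight $s+m+1$. The initial values of the $w_k$ are
arbitrary, so an identity between differential polynomials holds as soon as it
holds on all solutions.

Second, $F$ satisfies the differential Fay identity \cite{TT,NZ}
\begin{equation}\label{Fay}
 (e^{T(a)}-1)(e^{T(b)}-1)F
 =\log\Bigl(1+\frac{ab}{a-b}(e^{T(a)}-e^{T(b)})D(F)\Bigr),\quad
 T(a)=\sum_{j\ge1}\frac{a^j}{j}\partial_j.
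\end{equation}

With $\I=\sqrt{-1}$, introduce the rescaled quantities
\begin{equation}\label{rot}
 e_j=\frac{\I^{j-1}}{j}\partial_j,\qquad
 q_k=\frac{\I^{k-1}}{k}w_k,\qquad
 \omega_{jk}=e_je_kF=\frac{\I^{j+k-2}}{jk}\Omega_{jk}.
\end{equation}
We regard $\omega_{jk}$ as a polynomial in the variables $q_s^{(m)}$. Then
$e_1=D$, $\omega_{1k}=q_k$ and
\begin{equation}\label{eq}
 e_j(q_k)=D(\omega_{jk}).
\end{equation}
The generating operations will be multiplication, $D$, and the derivations
\[
 A=\sum_{j\ge1}a^je_j,\qquad B=\sum_{j\ge1}b^je_j,\qquad
 C=\frac{ab}{a-b}(A-B)=\sum_{j,k\ge1}a^jb^ke_{j+k-1}.
\]
They enter with weights built from the positive rational numbers $c_m$ defined by
\[
 \frac12\cot\frac t2=\frac1t-\sum_{m\ge1}c_mt^{2m-1},\qquad
 c_1=\frac1{12},\quad c_2=\frac1{720},\ \dots
\]
(the numbers $(2m)!\,c_m$ are the absolute values of the even Bernoulli
numbers). Put
\begin{equation}\label{mu}
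 \mu_n(t_1,\dots,t_n)=\exp\sum_{m\ge1}\frac{c_m}{2m}
 \bigl((t_1+\dots+t_n)^{2m}-t_1^{2m}-\dots-t_n^{2m}\bigr).
\end{equation}
All coefficients of this series are nonnegative.

\begin{statement}\label{st:fix}
The series $\omega=\sum_{j,k\ge1}\omega_{jk}a^jb^k$ satisfies the equations
\begin{gather}
\label{omega}
 \omega=\sum_{n\ge1}\frac1n\,\mu_n(A_1,\dots,A_n)\,\mu_n(B_1,\dots,B_n)
 (\underbrace{X\cdots X}_{n}),\\
\label{X}
 X=X_0+C\sum_{m\ge1}c_m\sum_{i=0}^{2m-2}A^iB^{2m-2-i}D(\omega),\qquad
 X_0=\sum_{j,k\ge1}q_{j+k-1}a^jb^k,
\end{gather}
where $A_i$ and $B_i$ act as $A$ and $B$ on the $i$-th factor.
\end{statement}
\begin{proof}
Apply the shift $e^{-(T(a)+T(b))/2}$ to (\ref{Fay}) and replace $a,b$ by
$\I a,\I b$. Since $T(\I a)=\I A$ and $T(\I b)=\I B$, the result is
\begin{equation}\label{sin}
 4\sin\frac A2\sin\frac B2\,F
 =-\log\Bigl(1-\frac{2ab}{a-b}\sin\frac{A-B}2\,D(F)\Bigr).
\end{equation}
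Let $S(t)=\frac2t\sin\frac t2$. Since $\omega=ABF$, the left hand side of
(\ref{sin}) is $S(A)S(B)\omega$. The identity
$\sin(\alpha-\beta)=\sin\alpha\sin\beta\,(\cot\beta-\cot\alpha)$ gives
\[
 2\sin\frac{A-B}2
 =S(A)S(B)\Bigl(A-B+AB\sum_{m\ge1}c_m(A^{2m-1}-B^{2m-1})\Bigr).
\]
Together with $CD(F)=X_0$, this turns (\ref{sin}) into
\[
 S(A)S(B)\omega=\sum_{n\ge1}\frac1n\bigl(S(A)S(B)X\bigr)^n.
\]
Now apply the inverse of $S(A)S(B)$. On a product of $n$ factors, $A$ acts as
$A_1+\dots+A_n$, and similarly for $B$. Since
$\log S(t)=-\sum_mc_mt^{2m}/(2m)$, the quotient
$S(t_1)\cdots S(t_n)/S(t_1+\dots+t_n)$ is equal to (\ref{mu}). This proves
(\ref{omega}).
\end{proof}

The first polynomials obtained from these equations are shown in table
\ref{t:omega}.

\begin{table}[t]
\begin{align*}
 \omega_{22}&=q_3+\tfrac1{12}q_1''+\tfrac12q_1^2\\
 \omega_{23}&=q_4+\tfrac16q_2''+q_1q_2\\
 \omega_{24}&=q_5+\tfrac14q_3''+\tfrac1{120}q_1^{(4)}+q_1q_3+\tfrac12q_2^2
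   +\tfrac1{12}q_1q_1''+\tfrac18(q_1')^2\\
 \omega_{33}&=q_5+\tfrac13q_3''+\tfrac1{45}q_1^{(4)}+q_1q_3+q_2^2
   +\tfrac13q_1q_1''+\tfrac14(q_1')^2+\tfrac13q_1^3
\end{align*}
\caption{Polynomials $\omega_{jk}$. The first line is the KP equation.}
\label{t:omega}
\end{table}

\subsection{Signs of the coefficients}

Equations (\ref{omega}), (\ref{X}) contain no subtraction. We deduce from them a
property stronger than positivity, which will be needed for the reductions. For
a differential polynomial $P$, or a series in $a,b$ with such coefficients, let
\[
 P_{*s}=\sum_{m\ge0}\frac{\partial P}{\partial q_s^{(m)}}D^m.
\]

\begin{definition}
A series $P$ is {\em monotone} if its numerical coefficients are nonnegative
rational numbers and $P_{*,s+1}\ge b\,P_{*s}$ for all $s\ge1$.
\end{definition}

\begin{statement}\label{st:mono}
The series $\omega$ is monotone. That is, $\omega_{jk}$ has nonnegative rational
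coefficients, and
\begin{equation}\label{mono}
 (\omega_{j,k+1})_{*,s+1}\ge(\omega_{jk})_{*s},\qquad j,k,s\ge1.
\end{equation}
\end{statement}
\begin{proof}
Let $\eta=\sum_{j,k\ge1}\eta_{jk}a^jb^k$ be any series with $\eta_{jk}$
homogeneous of weight $j+k$. Define derivations $e_j$, commuting with $D$, by
$e_j(q_k)=D(\eta_{jk})$. Let $\Phi(\eta)$ be the right hand side of
(\ref{omega}), (\ref{X}), computed with these derivations and with $\eta$ in
place of $\omega$. The derivations need not commute with each other, so we agree
to write the powers of $A$ to the left of those of $B$.

The series $\Phi(\eta)$ is of the same form as $\eta$. Whenever $\eta_{jk}$ enters
a term of $\Phi(\eta)$, directly or through $e_j(q_k)$, it is differentiated or
multiplied by a factor of positive weight. Hence the part of $\Phi(\eta)$ of
weight $W$ depends only on the parts of $\eta$ of weight less than $W$. Since
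$\Phi(\omega)=\omega$, the iterates $\Phi^n(0)$ stabilize to $\omega$ in each
weight. It therefore suffices to prove that $\Phi(\eta)$ is monotone whenever
$\eta$ is.

Introduce a new function $\varphi$ with $e_j(\varphi)=0$, and consider the
derivations $\delta_sP=P_{*s}(\varphi)$, which commute with $D$. The inequality
in the definition becomes $\delta_{s+1}P\ge b\,\delta_sP$. It is then clear that
monotone series are closed under sums, products, $D$, and multiplication by $a$,
$b$ and positive rational numbers. The series $X_0$ is monotone, because
$\delta_sX_0=\varphi\sum_{j+k=s+1}a^jb^k$.

It remains to check the derivations $e_j$. They preserve inequalities, since
$\eta\ge0$. Evaluating the commutator of $\delta_s$ and $e_j$ on the generators,
we find
\[
 \delta_se_jP=e_j\delta_sP+\sum_{t\ge1}P_{*t}(D\delta_s\eta_{jt}).
\]
Write this with $s+1$ in place of $s$, and drop the nonnegative term with $t=1$.
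If $P$ and $\eta$ are monotone, we get
\begin{align*}
 \delta_{s+1}e_jP
 &\ge e_j\delta_{s+1}P+\sum_{t\ge1}P_{*,t+1}(D\delta_{s+1}\eta_{j,t+1})\\
 &\ge b\,e_j\delta_sP+b\sum_{t\ge1}P_{*t}(D\delta_s\eta_{jt})
  =b\,\delta_se_jP.
\end{align*}
So $e_jP$ is monotone. The series $\Phi(\eta)$ is built from $X_0$ and $\eta$ by
the listed operations, and hence it is monotone too.
\end{proof}

\begin{statement}\label{st:signs}
Let $j,k\ge2$. Consider a monomial $w^{(m_1)}_{s_1}\cdots w^{(m_n)}_{s_n}$ of
weight $j+k$, and put $m=m_1+\dots+m_n$. Its coefficient in $\Omega_{jk}$
vanishes if $m$ is odd, or if $m=0$ and $n>\min(j,k)$. In all other cases the
coefficient is nonzero and has the sign $(-1)^{n-1+m/2}$.
\end{statement}
\begin{proof}
Let $\kappa$ be the coefficient of $q^{(m_1)}_{s_1}\cdots q^{(m_n)}_{s_n}$ in
$\omega_{jk}$. By (\ref{rot}) and the equality $\sum(s_i-1)=j+k-m-2n$, the
coefficient in question is
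\[
 \I^{2-2n-m}\,\frac{jk}{s_1\cdots s_n}\,\kappa.
\]
Both this number and $\kappa$ are rational, so they vanish for odd $m$. For even
$m$ we have $\kappa\ge0$, and it remains to decide when $\kappa>0$.

Let $m=0$. All terms which involve $D$ or some $e_i$ contain derivatives, by
(\ref{eq}). After they are discarded, (\ref{omega}) becomes
$\omega=-\log(1-X_0)$, which is the known dispersionless formula \cite{NZ}. The
coefficient of $q_{s_1}\cdots q_{s_n}$ in it is a positive multiple of
\[
 (ab)^n\prod_{i=1}^n(a^{s_i-1}+a^{s_i-2}b+\dots+b^{s_i-1}).
\]
This polynomial of degree $j+k$ contains $a^jb^k$ exactly when $j,k\ge n$. The
argument is valid for all $j,k\ge1$.

For $m>0$ we use the inequality
\begin{equation}\label{low}
 \omega_{jk}\ge\tfrac1{12}D^2(\omega_{j'k'}),\qquad
 j,k\ge2,\quad j',k'\ge1,\quad j'+k'=j+k-2.
\end{equation}
To prove it, notice that $\omega\ge X\ge\frac1{12}CD(\omega)$. If $k'<k$, then
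the coefficient of $a^jb^k$ in $CD(\omega)$ contains the summand
$e_{j'}D(\omega_{1k'})=D^2(\omega_{j'k'})$, which comes from the term
$a^{j-1}b^{k-k'}e_{j'}$ of $C$. Otherwise $j'<j$, and we exchange the roles of
$a$ and $b$.

Now apply (\ref{low}) $m/2$ times, ending with the pair
$(j',k')=(n,\,j+k-m-n)$. Here $k'\ge n$, since $j+k-m=\sum(s_i+1)\ge2n$. The
intermediate pairs have sum at least $4$, so they can be chosen with both entries
at least $2$. By the case $m=0$, we obtain
$\omega_{jk}\ge c\,D^m(q_{s_1}\cdots q_{s_n})$ with some $c>0$. Hence
$\kappa>0$.
\end{proof}

In particular, the weight and the parity of the number of derivatives imply
\begin{equation}\label{top}
 \omega_{jk}=q_{j+k-1}+
 (\text{a differential polynomial}\ge0\text{ in }q_1,\dots,q_{j+k-3}).
\end{equation}

\subsection{Gelfand--Dickey hierarchies}

The Gelfand--Dickey hierarchy of order $N\ge2$ is defined by the constraint
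$(L^N)_-=0$, which is preserved by all flows \cite{Dickey}. Under this constraint
$q_1,\dots,q_{N-1}$ are free generators, $q_N=0$, and the flow $e_N$ vanishes.
Then $\omega_{Nk}=0$ as well, because this polynomial has positive weight and
zero derivative. In this subsection, inequalities refer to the expansions in
$q_1,\dots,q_{N-1}$ and their derivatives.

Positivity is not inherited directly from KP. The equation $\omega_{2N}=0$ and
(\ref{top}) show that $q_{N+1}\le0$, so the elimination of the higher $q_s$
produces cancellations. For instance, at $N=4$ we eliminate $q_5$ by means of
$\omega_{24}=0$ and obtain
\[
 e_3(q_3)=D(\omega_{33}-\omega_{24})
 =D\bigl(\tfrac1{12}q_3''+\tfrac1{72}q_1^{(4)}+\tfrac12q_2^2
  +\tfrac14q_1q_1''+\tfrac18(q_1')^2+\tfrac13q_1^3\bigr).
\]
To control such cancellations we adapt the discrete maximum principle behind
Askey's criterion for the nonnegative linearization of orthogonal polynomials
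\cite{Askey,Szwarc}. The flow $e_2$ takes the place of the three-term
recurrence, and (\ref{mono}) takes the place of the monotonicity of its
coefficients.

\begin{statement}\label{st:GD}
For every $N\ge2$ and $1\le k<N$, the Gelfand--Dickey hierarchy of order $N$
satisfies
\[
 e_j(q_k)\ge0\quad\text{for }1\le j<N,\qquad
 e_j(q_k)\le0\quad\text{for }j=N+1,\,N+2.
\]
In the variables $w_s$, this means that a monomial of $\partial_jw_k$ with $n$
factors and $2g+1$ derivatives can occur only with the sign $(-1)^{n-1+g}$ in
the first case, and only with the opposite sign in the second.
\end{statement}
\begin{proof}
Write $\omega_{2k}=q_{k+1}+V_k$. By (\ref{top}), $V_k\ge0$ depends only on
$q_1,\dots,q_{k-1}$, so the reduction does not change it when $k\le N$. Put
\[
 E_{jk}=e_j(q_k)=E_{kj},\qquad \Delta_{jk}=E_{jk}-E_{j+1,k-1}.
\]
We prove the inequalities
\[
 \Delta_{jk}\ge0\quad(2\le k\le j<N),\qquad E_{jk}\ge0\quad(1\le j,k\le N)
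\]
together, by induction on $j+k$. The boundary values $E_{j1}=q_j'$ and
$E_{Nk}=0$ satisfy them.

Let $2\le k\le j<N$. Both sides of the identity
$e_j(\omega_{2,k-1})=e_{k-1}(\omega_{2j})$ are equal to $e_2e_je_{k-1}F$.
Expanding them, we get
\[
 \Delta_{jk}=\sum_{s=1}^{j-1}(V_j)_{*s}(E_{s,k-1})
            -\sum_{s=1}^{k-2}(V_{k-1})_{*s}(E_{js}).
\]
All $E_{s,k-1}$ in the first sum are nonnegative by the induction hypothesis.
Put $d=j-k+1\ge1$. Applying (\ref{mono}) $d$ times gives
$(V_j)_{*,s+d}\ge(V_{k-1})_{*s}$ for $1\le s\le k-2$. We drop the first $d$ terms
of the first sum and obtain
\begin{equation}\label{wave}
 \Delta_{jk}\ge\sum_{s=1}^{k-2}(V_{k-1})_{*s}\bigl(E_{s+d,k-1}-E_{js}\bigr).
\end{equation}
The pairs $(s+d,k-1)$ and $(j,s)$ have the same sum $j+s$, and the number
$t=\max(s+d,k-1)$ is less than $j$. Hence
\[
 E_{s+d,k-1}-E_{js}=\sum_{i=t}^{j-1}\Delta_{i,\,j+s-i}.
\]
In each term, $2\le j+s-i\le i<N$, and the sum of the subscripts is less than
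$j+k$. These terms are nonnegative by the induction hypothesis, so (\ref{wave})
gives $\Delta_{jk}\ge0$.

This is now proved for all admissible pairs with the given sum. For $j\ge k$ the
chain $E_{jk}\ge E_{j+1,k-1}\ge\cdots$ therefore continues until the first
subscript reaches $N$ or the second reaches $1$. It ends at a boundary value, so
$E_{jk}\ge0$. The induction is complete.

Finally, the equations $\omega_{2N}=\omega_{3N}=0$, together with (\ref{top}) and
$q_N=0$, give $q_{N+1}\le0$ and $q_{N+2}\le0$. For $k<N$ the derivation $e_k$
preserves inequalities, by what has just been proved. So
$e_j(q_k)=e_k(q_j)\le0$ for $j=N+1,N+2$. The signs in the variables $w_s$ follow
from (\ref{rot}), as in Statement \ref{st:signs}.
\end{proof}

\begin{remark}
The dispersionless parts of the flows with $j<N$ are governed by the genus zero
$N$-spin intersection numbers, whose nonnegativity follows from a formula of
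Pandharipande, Pixton and Zvonkine \cite{PPZ}; see \cite{Lor} for recent work on
the positivity properties of spin numbers. Statement \ref{st:GD} covers all
dispersive terms of these flows.

We expect that the coefficients of $\sin(\pi j/N)\,e_j(q_k)$ are nonnegative for
every $j$. For $N=2$ this is true, since the recurrence relations in
\cite{Adler2} show that the KdV polynomials have nonnegative coefficients. For
$N\ge3$ we have proved it only for $j\le N+2$. We also do not know a description
of the rational coefficients of this section in terms of set partitions.
\end{remark}

\end{document}
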